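\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Compressing domains and simplicial complexes]{Compressing domains for solid tori and the area of simplicial complexes in $3$-manifolds}
\author{Claude}
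\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bamler bounded the area of a compressing domain for an incompressible solid torus in the Seifert part of an aspherical $3$-manifold by the area of a $2$-complex in a fixed homotopy class.
He left open whether such a bound exists for manifolds that are covered by a torus bundle.
We show that it does.

More generally, we prove the bound in every closed, orientable $3$-manifold, for the $2$-skeleton of any triangulation, and we determine exactly which solid tori satisfy it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper compares two areas in a closed $3$-manifold $M$.
The first is the area of a map $f : V \to M$ from a finite $2$-complex, taken in a fixed homotopy class.
The second is the area that is needed to cut through a solid torus $S \subset M$ by a \emph{compressing domain}.
This is a map $h$ from a planar domain to $S$ that sends the boundary to $\partial S$, in such a way that exactly one boundary circle is non-contractible in $\partial S$.

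In \cite[Proposition 3.2]{BamC}, Bamler treats the case in which $M$ is aspherical and not covered by a $T^2$-bundle over a circle, and $S$ is incompressible and lies in the Seifert part of $M$.
He constructs $V$ and a homotopy class for which one can always find $h$ with
\begin{equation} \label{eq:intro}
 \area_g h < C \area_g f.
\end{equation}
The constant $C$ is independent of $S$, $f$ and the Riemannian metric $g$.
This is the topological input to his proof that a $3$-dimensional Ricci flow has only finitely many surgeries \cite{BamD}.
For manifolds covered by torus bundles he proves a statement about numbers of intersection points instead, and he leaves open whether (\ref{eq:intro}) holds.

We answer this question affirmatively, and we remove the other restrictions on $M$ and $S$ as far as this is possible (see Theorem \ref{Thm:main}).
Let $M$ be any closed, orientable $3$-manifold, let $V$ be the $2$-skeleton of a triangulation and let $f$ be homotopic to the inclusion.
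Then (\ref{eq:intro}) holds, with a single constant, for all solid tori $S$ that do not lie in a ball and whose boundary is incompressible in $M \setminus \Int S$.
For every other solid torus it fails, whatever the constant.
If $M$ has no $S^1 \times S^2$ summand, then all incompressible solid tori are covered, including those that run through hyperbolic pieces.

The main difficulty lies in the geometries Nil and Sol.
Bamler's method is to intersect a lift of $S$ with many concentric spheres in the universal cover and to average.
We use this method wherever it applies, with a theorem of Kapovich and Leeb \cite{KL} in place of his combinatorial convexity estimates.
However, it requires the core of $S$ to generate an undistorted subgroup of $\pi_1(M)$.
This fails for the center in Nil and for the fiber in Sol.

In these two cases we pass to a cover of large but fixed degree that has Heegaard genus two, and in which $S$ has many lifts.
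The map $f$ gives a sweepout of this cover by surfaces of genus two and area at most $C \area f$.
We show that a surface of the sweepout that contains no compressing domain has almost all lifts of $S$ on the same side, in a homological sense.
Since the sweepout passes the lifts one at a time, some surface must contain a compressing domain.
Sweepouts by spheres were used by Ozawa \cite{Oza} to find compressing disks that meet a knot in few points.
One of our two separation estimates is related to Lackenby's comparison of Heegaard genus with isoperimetry in coset graphs \cite{Lac}.

Section \ref{sec:prelim} collects elementary facts about surfaces that meet solid tori.
The results are stated and proved in section \ref{sec:main}.
All manifolds and surfaces are oriented.
We use the standard theory of $3$-manifolds, including geometrization, as presented in \cite{Hat, AFW}.

\section{Preliminaries on surfaces and solid tori} \label{sec:prelim}
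A map from a simplicial complex to a manifold is called \emph{piecewise smooth} if it is smooth on each simplex of a linear subdivision.
(Bamler also allows continuous maps that are only of class $W^{1,2}$ on each face.
These can be approximated by piecewise smooth maps, uniformly and in $W^{1,2}$, so our estimates hold for them as well.)
Areas are counted with multiplicity.
The \emph{multiplicity} of a PL map between $2$-complexes is the largest number of preimages of a generic point.
Precomposition with a PL map of multiplicity $\leq C$ increases area by a factor of at most $C$.

\begin{Lemma} \label{Lem:families}
Let $\Sigma$ be a closed, smoothly triangulated surface.
\begin{enumerate}[label=(\alph*)]
\item If $\Psi : \Sigma \times [0,1] \to V$ is a PL map to a $2$-complex, then the multiplicity of $\Psi_t = \Psi(\cdot, t)$ is bounded independently of $t$.
\item A piecewise smooth map $\Phi$ from $\Sigma \times [0,1]$ to a Riemannian manifold is a uniform limit of smooth maps $\Phi'$ such that $\Phi'_t \to \Phi_t$ in $W^{1,2}$ and $\area \Phi'_t \to \area \Phi_t$, uniformly in $t$.
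\end{enumerate}
\end{Lemma}

\begin{proof}
On the intersection of a level with a $3$-simplex on which $\Psi$ is affine, $\Psi_t$ is injective or has an image of dimension $\leq 1$.
This gives (a).
In (b), for each $t$ and almost every $x$, the point $(x,t)$ lies in the interior of a $3$-simplex or of a horizontal $2$-simplex.
The derivative of $\Phi$ along $\Sigma$ is bounded, and it is continuous at such points.
So $t \mapsto \Phi_t$ is continuous in $W^{1,2}$.
Now embed the target in a Euclidean space, mollify and project back.
\end{proof}

In the rest of this section $M$ is a closed, connected $3$-manifold.
The word \emph{incompressible} always means $\pi_1$-injective.

\begin{Definition}[compressing domain]
Let $S \subset M$ be a smoothly embedded solid torus.
A \emph{compressing domain} for $S$ is a smooth map $h : (P, \partial P) \to (S, \partial S)$ from a compact, connected, smooth domain $P \subset \IR^2$ whose exterior boundary circle is non-contractible in $\partial S$ and whose interior boundary circles are contractible in $\partial S$.
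We write $\fa(S) = \fa_g(S)$ for the infimum of $\area_g h$ over all such maps.
\end{Definition}

Write $S = \IR/\IZ \times D^2$.
Let $\theta$ be the first coordinate, extended to a neighborhood of $S$.
Let $\omega$ be the pullback of a $2$-form with compact support in $\Int D^2$ and integral $1$, extended by zero.
We choose orientations such that $\int_M d\theta \wedge \omega = 1$.
For a map $h : (P, \partial P) \to (S, \partial S)$, the integral $\int h^* \omega$ is the intersection number with the core of $S$, and it equals the total meridional winding number of $h|_{\partial P}$.
The exterior circle of a compressing domain is contractible in $S$, so it is a non-zero multiple of the meridian.
Hence $|\int h^* \omega| \geq 1$ for every compressing domain, and $\fa(S) > 0$.

\begin{Definition}[essential solid torus, system of tubes]
A solid torus $S \subset M$ is \emph{essential} if it is not contained in a ball and $\partial S$ is incompressible in $M \setminus \Int S$.

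A disjoint union $\cS = S_1 \cup \ldots \cup S_m$ of solid tori is a \emph{system of tubes} if its exterior $E = M \setminus \Int \cS$ is irreducible and has incompressible boundary.
\end{Definition}

For a system of tubes we have $\pi_2(E) = 0$, by the Sphere Theorem.

\begin{Lemma} \label{Lem:essential}
If $M$ contains no non-separating sphere, then every incompressible solid torus in $M$ is essential.
If $M$ is irreducible, then every essential solid torus, and every disjoint union of incompressible solid tori, is a system of tubes.
\end{Lemma}

\begin{proof}
Suppose that the exterior of a union of incompressible solid tori has compressible boundary.
The Loop Theorem gives an embedded compressing disk, whose boundary must be a meridian.
So there is an embedded sphere that meets a core exactly once, and this sphere is non-separating.
If $M$ is irreducible, then a sphere in the exterior bounds a ball in $M$, and this ball contains none of the solid tori.
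\end{proof}

Fix a system of tubes $\cS$.
Let $\phi : \Sigma \to M$ be a smooth map from a compact surface that is transverse to $\partial \cS$ and satisfies $\phi(\partial \Sigma) \cap \cS = \emptyset$.

\begin{Definition}[cutting, clean tubes]
A circle of $\phi^{-1}(\partial \cS)$ is \emph{trivial} if its image is contractible in $\partial \cS$.
We say that $\phi$ \emph{cuts} if some component of some $\phi^{-1}(S_i)$ is planar and has exactly one non-trivial boundary circle.
A tube $S_i$ is \emph{clean} if every component of $\phi^{-1}(S_i)$ is planar and has only trivial boundary circles.
\end{Definition}

If $\phi$ cuts, then it restricts to a compressing domain for one of the tubes.

\begin{Lemma} \label{Lem:innermost}
\begin{enumerate}[label=(\alph*)]
\item If a non-trivial circle bounds a disk in $\Sigma$, then $\phi$ cuts.
In particular, if $\Sigma$ is a sphere and $\phi$ does not cut, then all tubes are clean.
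\item Let $\cS = S$ be a single tube.
If $S$ lies in the interior of a solid torus $S^+$ and $H_1(S) \to H_1(S^+)$ is injective, then $\fa(S) \leq \fa(S^+)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose an innermost non-trivial circle in the disk.
The component of $\Sigma \setminus \phi^{-1}(\partial \cS)$ just inside it is planar, and its other boundary circles are trivial.
It cannot map to $E$, because $\partial E$ is incompressible.

(b) Perturb a compressing domain for $S^+$ so that it is transverse to $\partial S$, and fill in its interior circles by disks in $\partial S^+$.
The resulting disk has non-zero intersection number with the core of $S$, so it contains a non-trivial circle.
By (a) it contains a compressing domain for $S$, which avoids the added disks.
\end{proof}

If $S_i$ is clean, then each component of $\phi^{-1}(S_i)$ lifts to the universal cover $\IR \times D^2$ of $S_i$.
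There it is homotopic, relative to its boundary, to a map into $\IR \times \partial D^2$.
We carry out these homotopies for all clean tubes and push the result slightly further, so that it misses these tubes.
The resulting map is called a \emph{rounding} of $\phi$.

Next we define a number that records on which side of a surface a tube $S$ lies.
Let $W$ be a compact $3$-manifold and let $F : W \to M$ be piecewise smooth.
Suppose that $\theta \circ F$ has a continuous real-valued lift $\td\theta$ on $\partial W \cap F^{-1}(S)$.
Set
\begin{equation} \label{eq:d}
 d_S(F) = \int_W F^*(d\theta \wedge \omega) - \int_{\partial W} \td\theta \, F^* \omega .
\end{equation}
By Stokes' Theorem, this number is constant along any homotopy of $F$ along which $\td\theta$ can be continued.
This includes all sufficiently $C^0$-small homotopies.
If a closed manifold is cut along a surface into two parts, and the same lift is used for both, then the two numbers add up to the degree of the map.

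\begin{Lemma} \label{Lem:d}
\begin{enumerate}[label=(\alph*)]
\item If $S_i$ is clean for $F|_{\partial W}$, then $d_{S_i}(F)$ is defined and independent of the lift.
If $S_i$ and $S_j$ are clean, then $d_{S_i}(F) - d_{S_j}(F)$ is, up to sign, the intersection number of a rounding of $F|_{\partial W}$ with a path between their cores.
\item If all tubes are clean for $\phi : S^2 \to M$, then $\phi$ extends to a map $F : D^3 \to M$ with $d_{S_i}(F) = 0$ for all $i$.
\item Let $\cS = S$ be a single tube, and consider the piecewise smooth maps $F : D^3 \to M$ with $\area F|_{S^2} < \fa(S)$.
For these, $d_S(F)$ is defined, independent of the lift, and constant along homotopies through such maps.
Every sphere of area less than $\fa(S)$ has an extension $F$ with $d_S(F) = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Each component $P$ of $\partial W \cap F^{-1}(S_i)$ lifts to $\IR \times D^2$ and satisfies $\int_P F^* \omega = 0$.
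This gives the first claim.
The lift can be continued along the rounding homotopy.
At the end of that homotopy, the boundary term in (\ref{eq:d}) vanishes and the other term is the local degree over $S_i$.
This gives the second claim.

(b) Round $\phi$ and use $\pi_2(E) = 0$.

(c) Let $S^+$ be a slightly larger solid torus.
By Lemmas \ref{Lem:families}(b) and \ref{Lem:innermost}, we can approximate $F|_{S^2}$ by smooth maps for which both $S$ and $S^+$ are clean.
The lift over $S^+$ for such an approximation gives a lift over $S$ for $F$.
Any two lifts for $F$ can be continued to a close approximation, where they give the same value by (a).
The remaining claims follow from invariance under small homotopies and from (b).
\end{proof}

\section{Area estimates for the $2$-skeleton of $M$} \label{sec:main}
\subsection{Setup and statement of the results}
Let $M$ be a closed, connected, orientable $3$-manifold with a smooth triangulation.
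Let $V$ be its $2$-skeleton and $f_0 : V \to M$ the inclusion.

\begin{Theorem} \label{Thm:main}
There is a constant $C < \infty$, depending only on $M$ and its triangulation, such that the following holds for every solid torus $S \subset M$.
\begin{enumerate}[label=(\alph*)]
\item If $S$ is essential, then for every piecewise smooth map $f : V \to M$ homotopic to $f_0$ and every Riemannian metric $g$ on $M$,
\[ \fa_g(S) \leq C \area_g f|_{f^{-1}(S)} . \]
In particular $f(V) \cap S \neq \emptyset$, and $S$ has a compressing domain $h$ with $\area_g h < 2C \area_g f$.
\item If $S$ is not essential, then every map from a finite $2$-complex to $M$ is homotopic to a piecewise smooth map $f$ with $\inf_g \, \area_g f / \fa_g(S) = 0$.
\end{enumerate}
\end{Theorem}

By Lemma \ref{Lem:essential}, part (a) contains \cite[Proposition 3.2(a)]{BamC}, with a complex that has no boundary.
The intersection count of \cite[Proposition 3.2(b)]{BamC} has the following counterpart for areas.

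\begin{Corollary}
If $M$ is covered by a $T^2$-bundle over a circle, then there are a finite $2$-complex $V'$ and maps $f_1, f_2, \ldots : V' \to M$ such that $\fa_g(S) \leq \frac1k \area_g f$ for every incompressible solid torus $S$, every metric $g$ and every piecewise smooth map $f$ homotopic to $f_k$.
\end{Corollary}

\begin{proof}
Let $V'$ be the $2$-skeleton of the torus bundle and $C$ its constant.
By \cite[subsection 3.7]{BamC}, the bundle has a self-covering under which the preimage of every embedded loop has at least $Ck$ components.
Let $f_k$ be the restriction to $V'$ of the resulting covering of $M$.
Lift $f$ and $g$, and sum Theorem \ref{Thm:main}(a) over the components of the preimage of $S$.
\end{proof}

We prove part (a) of the Theorem in subsections \ref{subsec:reduction}--\ref{subsec:conclusion} and part (b) in subsection \ref{subsec:inessential}.
The letter $C$ denotes constants that are independent of $S$, $f$ and $g$.
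It suffices to prove
\begin{equation} \label{eq:goal}
 \fa_g(S) \leq C \area_g f .
\end{equation}
Indeed, we can then replace $g$ by $\chi^2 g$, where the positive function $\chi$ equals $1$ on $S$ and decreases to $0$ elsewhere.

\subsection{Reduction to the case in which $M$ is aspherical} \label{subsec:reduction}

\begin{Proposition} \label{Prop:aspherical}
If $M$ is aspherical, then (\ref{eq:goal}) holds for all essential solid tori.
\end{Proposition}

\begin{proof}[Proof that Proposition \ref{Prop:aspherical} implies Theorem \ref{Thm:main}(a)]
The prime decomposition of the exterior of $S$ gives a splitting $M = M_1 \# M'$ such that $S$ is a system of tubes in $M_1$.
Let $\kappa : M \to M_1$ be a smooth map that collapses the summand $M'$ away from $S$.
Give $M_1$ a metric that agrees with $g$ on $S$ and for which $\kappa$ is $1$-Lipschitz.

Suppose first that $\pi_2(M_1) \neq 0$.
The module $\pi_2(M)$ is finitely generated over $\pi_1(M)$.
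Fix, independently of $S$, finitely many PL spheres $s_j : S^2 \to V$ that generate it.
The map $\kappa$ is surjective on $\pi_2$, since every sphere in $M_1$ can be homotoped off a ball.
So some $\kappa \circ f \circ s_j$ is not nullhomotopic.
By Lemmas \ref{Lem:innermost}(a) and \ref{Lem:d}(b), all its close transverse approximations cut.
This proves (\ref{eq:goal}).

Now suppose that $\pi_2(M_1) = 0$.
Then $M_1$ is irreducible, and it is not a sphere, because $S$ does not lie in a ball.
So $\pi_1(M_1)$ is a non-trivial, freely indecomposable free factor of $\pi_1(M)$ other than $\IZ$.
By the Kurosh Theorem, it is conjugate to $\pi_1(Q)$ for an irreducible summand $Q$ in a fixed prime decomposition of $M$.
For each of these finitely many $Q$, fix a triangulation, a ball $B$ inside a $3$-simplex, and a PL map $u : Q \setminus \Int B \to V$ that induces the inclusion of this factor.
Then
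\[ F = \kappa \circ f \circ u : Q \setminus \Int B \longrightarrow M_1 \]
induces an isomorphism of fundamental groups.
If these groups are infinite, then $Q$ and $M_1$ are aspherical, and the isomorphism is induced by a diffeomorphism (see \cite[Chapter 2]{AFW}).
So (\ref{eq:goal}) follows from Proposition \ref{Prop:aspherical}, applied to the restriction of $F$ to the $2$-skeleton of $Q$.

Finally, suppose that $\pi_1(Q)$ has finite order $k \geq 2$, and let $\pi : S^3 \to Q$ be the universal covering.
Join the $k$ balls of $\pi^{-1}(B)$ by arcs to obtain a contractible set $K$.
Expand a regular neighborhood of $K$ until its complement, which is a ball, has shrunk to a point.
This gives a PL homotopy $\beta_t : D^3 \to S^3$ with the following properties.
The spheres $\beta_t(S^2)$ avoid $\pi^{-1}(\Int B)$, the map $\beta_0$ has image $K$ and degree $1$ over each ball, and $\beta_1$ is constant on $S^2$ and has degree $1$.

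By Lemma \ref{Lem:families}(a), the spheres $F|_{\partial B}$ and $F \circ \pi \circ \beta_t|_{S^2}$ have area at most $C \area f$.
Assume that $C \area f < \fa(S)$.
By Lemma \ref{Lem:d}(c), we can extend $F$ over $B$ so that $d_S(F|_B) = 0$, and then
\[ k \deg F = d_S(F \circ \pi \circ \beta_1) = d_S(F \circ \pi \circ \beta_0) = k \, d_S(F|_B) = 0 . \]
For the third equality, note that the spheres and arcs of $K$ are arranged in a tree, so lifts of $\theta$ on them can be patched together.
On the other hand, $[Q]$ generates $H_3(\pi_1(Q)) \cong \IZ/k$, and $F$ induces an isomorphism on this group.
So $\deg F$ is prime to $k$, which is a contradiction.
\end{proof}

\subsection{The cases in which large spheres suffice} \label{subsec:spheres}
From now until the end of subsection \ref{subsec:conclusion}, $M$ is aspherical.
Then $\Gamma = \pi_1(M)$ is torsion-free.
Let $\gamma \in \Gamma$ be the class of the core of $S$.
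Let $\td V \subset \td M$ be the preimage of $V$ in the universal cover.
We measure distances in $\td M$ with the lift of a fixed background metric, and we set $\tau(\gamma) = \lim_{k \to \infty} \dist(x, \gamma^k x)/k$.
A sphere \emph{encloses} a set if it misses the set and has winding number $1$ around each of its points.

\begin{Lemma} \label{Lem:spheres}
There is a constant $C$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every compact subset of $\td M$ is enclosed by a PL sphere $s : S^2 \to \td V$ of multiplicity at most $C$.
\item Suppose that $M$ is modeled on neither Nil nor Sol.
Then $\tau(\gamma) \geq C^{-1}$ for all $\gamma \neq 1$.
Moreover, for every $x \in \td M$ there are PL spheres $s_1, s_2, \ldots : S^2 \to \td V$ that together have multiplicity at most $C$, such that $s_R$ lies within distance $CR$ of $x$ and every compact set is enclosed by $s_R$ for all large $R$.
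\end{enumerate}
\end{Lemma}

\begin{proof}
Both statements may be proved after passing to a finite cover.

(b) We may assume that $M$ is hyperbolic, flat, a circle bundle over a surface of genus $\geq 2$, or has a non-trivial geometric decomposition along tori.
Kapovich and Leeb \cite{KL} proved the following for every closed Haken manifold $M$ that is neither Nil nor Sol:
there is a bi-Lipschitz homeomorphism $\Theta : X \to \td M$ from the universal cover $X$ of a closed, non-positively curved $3$-manifold, which respects the geometric decompositions.
In the hyperbolic case this is obvious.

The spheres in $X$ of radius $R \geq 1$ around $\Theta^{-1}(x)$ have uniformly bounded second fundamental form.
So they have uniformly bounded geometry, and they can be triangulated by triangles of diameter $\leq 1$ and area $\geq C^{-1}$.
The part of such a sphere inside a ball $B \subset X$ has area at most $\area \partial B$, because nearest point projection onto a convex set is $1$-Lipschitz.
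Hence, as $R$ runs through the positive integers, only boundedly many triangles meet any given unit ball.
Send each vertex $v$ to a vertex of $\td V$ nearest to $\Theta(v)$.
Extend over the edges by edge paths of bounded length, and over the triangles by PL disks made of boundedly many faces.
This is possible because $\td V$ is simply connected and $V$ is finite.
The resulting maps $s_R$ are at bounded distance from $\Theta$, so they are homotopic to it with bounded tracks.
They have the required properties.

It remains to bound $\tau$ from below.
In a compact, non-positively curved manifold with empty or totally geodesic boundary, $\tau(\gamma)$ is at least the length of the shortest closed geodesic.
For a circle bundle, non-central elements are handled by projecting to the base.
The center is undistorted, because it is either a direct factor or detected by the translation number quasimorphism on $\td{SL}_2(\IR)$.
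Now suppose that the decomposition is non-trivial.
If $\gamma$ fixes no vertex of the dual tree, then it translates a line in this tree by at least $1$, which bounds $\tau(\gamma)$ from below.
Otherwise $\gamma$ preserves a lift of a geometric piece.
These lifts are undistorted in $\td M$, because they correspond to convex subsets of $X$ (see \cite{LS}).
Each piece has a non-positively curved metric with totally geodesic boundary \cite{Lee}, so the bound follows from the first case.

(a) By (b), we only need to consider mapping tori of linear maps of $T^2$.
Let $V'$ be the union of a fiber and the two annuli over the coordinate circles, as in \cite[subsection 3.7]{BamC}.
Its preimage in $\td M = \IR^2 \times \IR$ consists of the planes $\IR^2 \times \{ k \}$, $k \in \IZ$, and, for each $k$, the product of a grid of lines with $[k,k+1]$.
For $|k| \leq R$ choose large parallelograms $\Pi_k$ of the $k$-th grid with $\Pi_k \subset \Int \Pi_{k+1}$.
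The boundary of $\bigcup_k \Pi_k \times [k,k+1]$ is an embedded sphere.
Compose it with the lift of a fixed PL map $V' \to V$ that is homotopic in $M$ to the inclusion.
\end{proof}

\begin{Proposition} \label{Prop:spheres}
The estimate (\ref{eq:goal}) holds for all essential solid tori with $\gamma = 1$.
If $M$ is modeled on neither Nil nor Sol, then it holds for all essential solid tori.
\end{Proposition}

\begin{proof}
Lift $f$ to an equivariant map $\td f : \td V \to \td M$ that is homotopic to the inclusion with bounded tracks.
If $\Omega \subset \td M$ is a measurable set that projects injectively to $M$, then
\begin{equation} \label{eq:funddomain}
 \area \td f|_{\td f^{-1}(\Omega)} \leq \area f .
\end{equation}

Suppose that $\gamma = 1$.
Then the lifts of $S$ are compact and project injectively.
Choose $s$ as in Lemma \ref{Lem:spheres}(a) such that $u = \td f \circ s$ encloses one of them, say $\td S_0$.
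Assume that the projection to $M$ of a close transverse approximation of $u$ does not cut.
Then we can round it and contract it in the exterior of $S$.
Lifting these homotopies contracts $u$ in the complement of $\Int \td S_0$, which is impossible.
So every such approximation contains a compressing domain for one of the finitely many lifts near $u(S^2)$.
Passing to the limit and using (\ref{eq:funddomain}), we find a lift $\td S$ with $\fa(S) \leq \area u|_{u^{-1}(\td S)} \leq C \area f$.

Now suppose that $\gamma \neq 1$ and that Lemma \ref{Lem:spheres}(b) applies.
We use the averaging argument of \cite[subsection 3.6]{BamC}.
Let $\td S \approx \IR \times D^2$ be the lift of $S$ that is preserved by $\gamma$, let $x$ be a point on its core, and set $u_R = \td f \circ s_R$.
For all $R$ larger than some $R_0$, the sphere $u_R$ encloses the meridian disk through $x$.
So it has intersection number $\pm 1$ with each half of the core, and every close transverse approximation has a non-trivial circle on $\partial \td S$.
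The cylinder $\partial \td S$ is incompressible in $\td M \setminus \Int \td S$, because its meridian links the properly embedded core.
The proof of Lemma \ref{Lem:innermost}(a) therefore gives
\[ \fa(S) \leq \area u_R|_{u_R^{-1}(\td S)} \qquad \text{for } R > R_0 . \]
Write $\td S = \bigcup_{k \in \IZ} \gamma^k \Omega$ with $\Omega = [0,1) \times D^2$.
Since $\dist(x, \gamma^k x) \geq |k| \tau(\gamma)$, the spheres $u_R$ with $R \leq R_1$ meet at most $C R_1 + L$ of the sets $\gamma^k \Omega$.
Here $L$ may depend on $S$ and $f$, but not on $R_1$.
Summing over $R$ and using (\ref{eq:funddomain}) yields
\[ (R_1 - R_0) \, \fa(S) \leq C (C R_1 + L) \area f . \]
Divide by $R_1$ and let $R_1 \to \infty$.
\end{proof}

\subsection{Preliminary considerations for Nil and Sol manifolds} \label{subsec:NilSol}
It remains to treat incompressible solid tori in Nil and Sol manifolds.
We may pass to a fixed finite cover.
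Indeed, $f$ and $g$ lift, the area of $f$ is multiplied by the degree, and a compressing domain for a lift of $S$ projects to one for $S$.

Each of these manifolds is finitely covered by a torus bundle whose monodromy $A \neq I$ has trace $n \geq 2$.
If $w \in \IZ^2$ is non-zero and not an eigenvector, then the lattice with basis $w, Aw$ is invariant under $A$ and defines a further finite cover.
So we may assume that $M = M_n$ is the mapping torus of
\[ A = \begin{pmatrix} 0 & -1 \\ 1 & n \end{pmatrix}, \qquad n \geq 2, \qquad \Gamma = \IZ^2 \rtimes_A \IZ . \]
For $n = 2$ the group $\Gamma$ is the integral Heisenberg group, and for $n \geq 3$ the geometry is Sol.
We will use the quadratic form
\[ q(w) = \det(w, Aw) = w_1^2 + n w_1 w_2 + w_2^2 . \]

The manifold $M_n$ has a Heegaard splitting of genus two \cite{OT}, \cite[section 4]{CS}.
We recall the construction.
There is a curve $c$ in the fiber that meets $Ac$ once.
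One handlebody is a neighborhood of the union of $c$ with a section that meets it.
The complement arises from the product of a punctured torus with an interval, by gluing an annulus of slope $c$ at one end to an annulus of slope $Ac$ at the other.
This product is a boundary connected sum of two solid tori, each containing one of the annuli as a longitudinal annulus.
So the complement is a handlebody as well.

The group $\Gamma$ is solvable.
It contains no Klein bottle group, because no power of $A$ has the eigenvalue $-1$.
Hence every compact, connected $3$-dimensional submanifold of $M$ whose boundary is non-empty and consists of incompressible tori is diffeomorphic to $T^2 \times [0,1]$ (see \cite[Chapter 1]{AFW}).
In particular, every embedded incompressible torus is a fiber of a fibration over the circle.
If $n \geq 3$, its fundamental group is the subgroup $\IZ^2 \subset \Gamma$.

\begin{Lemma} \label{Lem:homological}
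The estimate (\ref{eq:goal}) holds if $\gamma \neq 0$ in $H_1(M; \IQ)$.
\end{Lemma}

\begin{proof}
Fix PL maps $T^2 \to V$ that are homotopic to fibers dual to a basis of $H^1(M; \IQ)$.
One of them has non-zero intersection number with $\gamma$.
Let $\phi$ be a transverse approximation of its composition with $f$.
Then $\phi^{-1}(\partial S)$ contains a non-trivial circle.
The image of this circle is conjugate to a power of $\gamma$ and has intersection number zero with the fiber, so it is contractible in $M$.
Since $\phi$ is $\pi_1$-injective, the circle bounds a disk.
Now apply Lemma \ref{Lem:innermost}(a).
\end{proof}

\begin{Lemma} \label{Lem:dichotomy}
Every incompressible solid torus in $M$ lies in the interior of an incompressible solid torus $S$ that satisfies one of the following conditions.
\begin{enumerate}[label=(\Alph*)]
\item There is a submanifold $Y = O \times S^1 \subset M$ with incompressible boundary, where $O$ is an annulus, such that $S = D \times S^1$ for a disk $D \subset \Int O$.
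\item There is a compact, connected submanifold $N$ of $E = M \setminus \Int S$, bounded by $\partial S$ and by incompressible tori of $E$, whose interior has a complete hyperbolic metric of finite volume.
The image of $\pi_1(N)$ in $\Gamma$ is either $\Gamma$ or the fundamental group of an embedded incompressible torus.
\end{enumerate}
\end{Lemma}

\begin{proof}
A solid torus that contains the given one in its interior is incompressible, and its boundary is incompressible in the exterior of the given one.
By Haken finiteness we can therefore choose $S$ maximal, in the sense that every larger solid torus has boundary parallel to $\partial S$.
Let $N$ be the piece of the torus decomposition of $E$ that contains $\partial S$, where we remove open product neighborhoods of the decomposing tori.
Then $N$ is hyperbolic or Seifert.
Set $Y = N \cup S$.

A component $T$ of $\partial Y$ does not bound a solid torus.
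On the side of $Y$ this follows from maximality, and on the other side from the incompressibility of $T$ in $E$.
So either $T$ is incompressible in $M$, or it lies in a ball (see \cite{Hat}).
In the second case it bounds a region inside this ball.
That region does not contain $S$, so it lies on the side opposite to $Y$.

Suppose that $N$ is hyperbolic.
Adding $S$ and all these regions to $N$ does not change the image of the fundamental group in $\Gamma$.
The result is $M$ or a product $T^2 \times [0,1]$ with incompressible boundary.
So (B) holds.

Suppose that $N$ is Seifert and that its fiber is not the meridian of $S$.
Then the fibration extends to $Y$, and the fiber is non-trivial in $\Gamma$.
So no component of $\partial Y$ lies in a ball.
Hence $Y \approx T^2 \times [0,1]$, or $Y = M$ and $n = 2$.
Every Seifert fibration of these manifolds is a circle bundle, over an annulus or a torus respectively \cite[Theorem 2.3]{Hat}.
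This gives (A), after shrinking $Y$ in the second case.

Finally, suppose that the fiber of $N$ is the meridian of $S$.
Then all components of $\partial Y$ lie in balls.
The base of $N$ must be planar.
Otherwise a vertical annulus over a non-separating arc, together with two meridian disks of $S$, would form a non-separating sphere.
So $\pi_1(N)$ is generated by regular and exceptional fibers and by loops in $\partial Y$.
All these are trivial in the torsion-free group $\Gamma$, which contradicts $\gamma \neq 1$.
\end{proof}

We will use self-coverings of the kind that appear in \cite[subsection 3.7]{BamC}.
Recall that $\Gamma$ permutes the sheets of a covering by path lifting.

\begin{Lemma} \label{Lem:covers}
Let $p$ be an odd prime, which does not divide $n-2$ if $n \geq 3$.
There are at most two coverings $\wh M \to M$ of degree $p^2$, with $\wh M \approx M$, that have the following properties.
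\begin{enumerate}[label=(\alph*)]
\item Every element of $\Gamma$ that vanishes in $H_1(M; \IQ)$ permutes the sheets with order $1$ or $p$.
\item Let $G$ be $\Gamma$ or the fundamental group of an embedded incompressible torus.
Then for one of these coverings, and for every generating set of $G$, there are two words of length at most $6$ whose permutations of the sheets generate a simply transitive group isomorphic to $\IF_p^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $n \geq 3$, take the subgroup $p\IZ^2 \rtimes \IZ$.
The sheets are identified with $\IF_p^2$, and $\IZ^2$ acts on them by translations.
This gives (a), and it gives (b) for $G = \IZ^2$.
Let $G = \Gamma$.
The commutator subgroup $(A - I)\IZ^2$ has index $n-2$ in $\IZ^2$, so it maps onto $\IF_p^2$.
It is the normal closure of the commutators of the generators, so one of these commutators is non-zero in $\IF_p^2$.
If all these commutators and all their conjugates by generators lay on one line, then that line would be invariant and would contain the normal closure.
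So two of these words are independent.

If $n = 2$, let $\alpha, \beta$ be standard generators of $\Gamma$ and $\zeta = [\alpha, \beta]$.
Consider the quotient map to the Heisenberg group over $\IF_p$, which has order $p^3$ and exponent $p$.
Take the preimages of the subgroups generated by $\alpha$ and by $\beta$.
They are $\langle \alpha, \beta^p \rangle$ and $\langle \alpha^p, \beta \rangle$, and both covers are circle bundles over $T^2$ with Euler number $\pm 1$.
Property (a) is clear.
Every generating set of $G$ contains an element $\xi$ that is not central modulo $p$.
Since $G$ contains $\zeta$, there is also a generator, or a commutator of two generators, that together with $\xi$ generates $\langle \xi, \zeta \rangle \cong \IF_p^2$ modulo $p$.
This normal subgroup acts simply transitively on the sheets of the first cover if the $\beta$-exponent of $\xi$ is prime to $p$.
Such a $\xi$ can be chosen unless all $\beta$-exponents in $G$ are divisible by $p$, and in that case we use the second cover.
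\end{proof}

\subsection{Sweepouts of genus two} \label{subsec:sweepouts}
In this subsection $M = M_n$, and $\cS$ is a disjoint union of $m$ incompressible solid tori with exterior $E$.
Fix a Heegaard surface $\Sigma \subset M$ of genus two.
A map $\Sigma \to M$ that is homotopic to the inclusion is nullhomologous and $\pi_1$-surjective.

\begin{Definition}[coherent system]
A smooth map $\phi : \Sigma \to M$ is \emph{admissible} if it is homotopic to the inclusion, is transverse to $\partial \cS$ and does not cut.
It \emph{separates} two clean tubes if its rounding has non-zero intersection number with a path between their cores.

The system $\cS$ is \emph{$b$-coherent} if for every admissible map with at least two clean tubes there are at least $m - b$ clean tubes, no two of which are separated.
\end{Definition}

By Lemma \ref{Lem:d}(a), separation does not depend on the rounding or on the path.

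\begin{Proposition} \label{Prop:sweepout}
There is a constant $C$, depending only on $M$ and its triangulation, such that the following holds.
If $\cS$ is $b$-coherent and $m \geq 2b+3$, then $\min_i \fa(S_i) \leq C \area f$.
\end{Proposition}

\begin{proof}
We first construct a sweepout from $f$.
Write
\[ M = H_0 \cup (\Sigma \times [0,1]) \cup H_1 \cup B . \]
Here $H_0$ and $H_1 \cup B$ are the two handlebodies, and $B$ is a ball that is cut off from the second one by a boundary-parallel disk $D$.
Let $\Delta = B \cap (\Sigma \times \{ 1 \})$.
Up to homotopy, $H_0 \cup H_1$ is a graph, and $M \setminus \Int B$ arises from it by attaching cells of dimension $\leq 2$.
So the inclusion of $M \setminus \Int B$ is homotopic to a PL map $r$ into $V$ that sends $H_0 \cup H_1$ to the $1$-skeleton $V^{(1)}$, and that is constant on $D$ and on a collar of $\partial \Delta$ in $\Delta$.
We fix $r$ once and for all.
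By Lemma \ref{Lem:families}(a), the restriction of $f \circ r$ to each $\Sigma \times \{ t \}$ has area at most $C \area f$.

Choose a homotopy $k_s : V^{(1)} \to M$, smooth in $s$, from $f|_{V^{(1)}}$ to a map that misses $\cS$.
Let $\chi : \Sigma \to [0,1]$ be a PL function that equals $1$ outside $\Delta$, drops to $0$ across the collar, and vanishes on the rest of $\Delta$.
Enlarge the product region to $\Sigma \times [-1,2]$.
Define $F = f \circ r$ on $\Sigma \times [0,1]$, $F = k_1 \circ r$ on $H_0 \cup H_1$, and
\[ F(x,-s) = k_s(r(x,0)), \qquad F(x,1+s) = k_{s\chi(x)}(r(x,1)) \qquad (0 \leq s \leq 1), \]
where $k_0$ means $f$.
The parts of the levels that move in these homotopies have area zero, so the area bound still holds.
Rescale the interval back to $[0,1]$.

Given $\eta > 0$, we use Lemma \ref{Lem:families}(b) and general position to perturb $F$.
The smooth maps $F_t = F(\cdot, t)$ then have the following properties:
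\begin{itemize}
\item $\area F_t \leq C \area f + \eta$ for all $t$;
\item $F(H_0 \cup H_1)$ misses $\cS$;
\item $F_t$ is transverse to $\partial \cS$, except at finitely many times in $(0,1)$, and at each of these times transversality fails for only one tube.
\end{itemize}
It suffices to show that $F_t$ cuts at some regular time.
Assume that it does not.

Then all tubes are clean for $F_1$ and for $F|_{\partial B}$, by Lemma \ref{Lem:innermost}(a).
Extend $F$ over $B$ as in Lemma \ref{Lem:d}(b).
The resulting map $M \to M$ is homotopic to the identity, since $M$ is aspherical.
Whenever $S_i$ is clean for $F_t$, set
\[ d_i(t) = d_{S_i}\big( F|_{H_0 \cup (\Sigma \times [0,t])} \big) . \]
Then $d_i(0) = 0$ and $d_i(1) = \deg F = 1$ for all $i$.
On a time interval on which $F_t$ is transverse to $\partial S_i$, the sets $F_t^{-1}(S_i)$ move by an isotopy.
So if $S_i$ is clean at one time of such an interval, then it is clean throughout, and $d_i$ is constant.

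We claim that at every regular time there are at least $m-b$ clean tubes with $d_i = 0$.
This holds at $t = 0$.
Suppose that it holds just before a singular time.
Just after it, at least $m - b - 1 \geq b+2$ tubes are still clean with $d_i = 0$.
By coherence and Lemma \ref{Lem:d}(a), there are then at least $m-b$ clean tubes with a common value of $d_i$.
These two collections of tubes intersect, so the common value is $0$.
This proves the claim, which contradicts $d_i(1) = 1$.
\end{proof}

The next Lemma is the common starting point of the two coherence estimates.
Let $N \subset E$ be a compact submanifold that is bounded by $\partial \cS$ and by incompressible tori of $E$.
Let $\phi$ be admissible and transverse to $\partial N$.
Call a circle of $\phi^{-1}(\partial N)$ trivial if its image is contractible in $\partial N$.
Split $\Sigma$ along all circles of $\phi^{-1}(\partial N)$, and cap off both copies of each trivial circle by a disk that maps to $\partial N$.
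We call the resulting connected surfaces the \emph{pieces} of $\phi$.

\begin{Lemma} \label{Lem:pieces}
\begin{enumerate}[label=(\alph*)]
\item Apart from spheres and annuli there are at most two pieces.
They are not disks, and they have Euler characteristic at least $-2$.
\item If more than three tubes are not clean, then the image of some non-trivial circle on some $\partial S_i$ is freely homotopic in $N$ into a different component of $\partial N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
No piece is a disk, because $\phi$ does not cut and $\partial N$ is incompressible in $E$.
Glue the pieces together along the non-trivial circles.
The resulting closed surface $\Sigma^*$ arises from $\Sigma$ by compressions.
So, apart from spheres, it consists of one surface of genus two or of at most two tori.
Since no piece is a disk, the non-trivial circles are non-contractible in $\Sigma^*$.
This implies (a).

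A tube that is not clean has a non-trivial circle on its boundary, or it contains the image of a whole component of $\Sigma^*$ of positive genus.
The number of such components plus the number of isotopy classes of non-trivial circles in $\Sigma^*$ is at most three.
So in the situation of (b), two isotopic circles belong to different tubes $S_i$ and $S_j$.
They are joined by a chain of annular pieces.
The first annulus in this chain that does not return to $\partial S_i$ maps to $N$ and gives the homotopy.
\end{proof}

\subsection{A coherence estimate if $S$ satisfies condition (A)} \label{subsec:caseA}
The following Lemma is the only place where we need the genus of $\Sigma$ to be exactly two.

\begin{Lemma} \label{Lem:noseparation}
Let $\sigma_1, \sigma_2$ be disjoint, non-contractible, simple closed curves on an embedded incompressible torus $T \subset M_n$, and let $\gamma$ be their class.
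Assume that $n = 2$ and $\gamma$ is central, or that $n \geq 3$ and $|q(\gamma)| \neq 1$.
Let $\psi : \Sigma \to M_n \setminus (\sigma_1 \cup \sigma_2)$ be homotopic in $M_n$ to the inclusion.
Then $\psi$ has intersection number zero with every path from $\sigma_1$ to $\sigma_2$.
\end{Lemma}

\begin{proof}
Let first $n = 2$.
The torus $T$ is a fiber of a fibration whose monodromy fixes $\gamma$.
So $\sigma_1$ and $\sigma_2$ are fibers of an oriented circle bundle $\pi : M_2 \to T^2$.
Their complement is $O \times S^1$, where $O$ is a twice punctured torus.
Write $\psi = (\psi_1, \psi_2)$ and let $J \subset H_1(O)$ be the image of $H_1(\Sigma)$ under $\psi_1$.
Since $H^2(O) = 0$, the cup product vanishes on $\psi_1^* H^1(O)$.
Hence $J$ has rank at most two.
It surjects onto $H_1(T^2)$, so it also injects.
The class of $\psi$ in $H_2(O \times S^1)$ is $c \times [S^1]$, where $\pm c \in J$ is the image of a regular level of $\psi_2$.
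Since $\psi$ is nullhomologous in $M_2$ and $\pi^*$ is injective on $H^1(T^2)$, Poincar\'e duality shows that $c$ vanishes in $H_1(T^2)$.
So $c = 0$, and $\psi$ is nullhomologous in the complement of $\sigma_1 \cup \sigma_2$.

Now let $n \geq 3$, and make $\psi$ transverse to $T$.
Each circle of $\psi^{-1}(T)$ maps to one of the two annuli of $T \setminus (\sigma_1 \cup \sigma_2)$, so it represents a multiple of $\gamma$.
We may compute the intersection number with an arc that crosses one of these annuli.
Suppose that it is non-zero.
Then some circle $c$ represents a non-zero multiple of $\gamma$.

Split $M_n$ along $T$ and $\Sigma$ along $\psi^{-1}(T)$.
Each resulting component $P$ maps to $T \times [0,1]$.
Its boundary circles at one end add up to a multiple of $\gamma$, and those at the other end add up to a multiple of $A^{\pm 1} \gamma$.
Since $A$ has no rational eigenvector, both sums vanish.
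In each $P$ that meets both ends, choose a simple closed curve that separates the circles at one end from those at the other.
Its image is nullhomologous, hence contractible, in $T \times [0,1]$.
Compress $\psi$ along all these curves.
Each component of the resulting surface $\Sigma^*$ lifts to the infinite cyclic cover $T \times \IR$.
The map $\psi$ itself does not lift, so the graph dual to the compressing curves is not a tree.
Hence the total genus of $\Sigma^*$ is at most one.

It follows that $c$ lies on a torus component $\Sigma_1$, that all other components are spheres, and that $\psi_*$ factors through $\pi_1(\Sigma_1) * \IZ$.
Since $[\Sigma_1] = [\psi] = 0$ and $[T] \neq 0$ in $H_2(M_n; \IQ)$, the image of $\pi_1(\Sigma_1)$ in $\IZ^2$ has rank one.
As $\gamma$ is primitive, this image lies in $\IZ \gamma$, up to conjugation.
So $\Gamma$ is generated by $\gamma$ and one further element, which must project to a generator of $\Gamma / \IZ^2$.
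Therefore $\IZ^2$ is generated by the vectors $A^k \gamma$, $k \in \IZ$.
These lie in the integral span of $\gamma$ and $A\gamma$.
So $|q(\gamma)| = 1$, contrary to our assumption.
\end{proof}

\begin{Proposition} \label{Prop:caseA}
Let $O \times S^1 \subset M_n$ be a submanifold with incompressible boundary, where $O$ is an annulus.
Let $\cS = (D_1 \cup \ldots \cup D_m) \times S^1$ for disjoint disks $D_i \subset \Int O$.
If the class $\gamma$ of the $S^1$-factor satisfies the assumption of Lemma \ref{Lem:noseparation}, then $\cS$ is $3$-coherent.
\end{Proposition}

\begin{proof}
Let $\phi$ be admissible with two clean tubes, say $S_1$ and $S_2$, and let $\psi$ be its rounding.
The cores of any two tubes lie on a common incompressible torus.
So by Lemma \ref{Lem:noseparation}, no two clean tubes are separated.

Assume that more than three tubes are not clean.
Apply Lemma \ref{Lem:pieces}(b) to $N = O' \times S^1$, where $O' = O \setminus \bigcup_i \Int D_i$.
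In $\pi_1(O')$, non-zero powers of different boundary circles are not conjugate.
So there is a circle $c \subset \Sigma$ such that $\psi|_c$ is homotopic in $N$ to $k$ times the $S^1$-factor, with $k \neq 0$.
Modify $\psi$ by inserting an annulus at $c$, as follows.
Homotope $\psi|_c$ in $N$ to a $k$-fold fiber in $\partial S_1$, move this fiber once around $\partial D_1$, and reverse the first homotopy.
The new map misses the cores of $S_1$ and $S_2$.
It is homotopic to $\psi$ in $M_n$, because $\partial D_1$ bounds $D_1$.
Its intersection number with a path between the two cores differs from that of $\psi$ by $\pm k$.
This contradicts Lemma \ref{Lem:noseparation}.
\end{proof}

\subsection{A coherence estimate if $S$ satisfies condition (B)} \label{subsec:caseB}
Fix $\eps > 0$ such that $3\eps$ is smaller than the Margulis constants in dimensions $2$ and $3$.
The \emph{$\eps$-thin part} of a hyperbolic manifold is the set of points that lie on a non-contractible loop of length less than $\eps$.
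Its complement is the \emph{$\eps$-thick part}.
The next Lemma is a homological version of Thurston's diameter bound for pleated surfaces \cite[Chapter 8]{Thu}.

\begin{Lemma} \label{Lem:support}
There are universal constants $b_0$ and $R_0$ with the following property.
Let $N$ be a compact, connected $3$-manifold whose interior is hyperbolic of finite volume, and let $\partial' N$ be a non-empty union of boundary tori.
Let $P$ be a compact, connected surface with $\chi(P) \geq -2$.
Then the class in $H_2(N, \partial' N)$ of any map $(P, \partial P) \to (N, \partial' N)$ is represented by a relative cycle whose support in $\Int N$ is covered by at most $b_0$ balls of radius $R_0$ and at most $b_0$ components of the $\eps$-thin part.
\end{Lemma}

\begin{proof}
Spheres and disks represent zero, since $N$ is aspherical and has incompressible boundary.
So do annuli: they either compress to two disks, or they are homotopic into a boundary torus.

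If $P$ is closed, drag a small disk of $P$ into $\partial' N$ and remove its interior.
So we may assume that $\partial P \neq \emptyset$ and $\chi(P) \geq -3$.
If an essential embedded arc in $P$ is mapped to a path that is homotopic into $\partial N$ relative to its endpoints, then we carry out this homotopy and cut along the arc.
This raises $\chi$ by one and preserves the homology class.
Repeat this step, discarding annuli.
We end with at most three surfaces that have $-3 \leq \chi < 0$ and no such arcs.
Denote one of them again by $P$.

Choose an ideal triangulation of $\Int P$.
Each edge lifts to a path between two distinct parabolic fixed points of $\IH^3$.
So we can straighten the map, by a proper homotopy, until it sends every triangle to an ideal geodesic triangle.
This induces a hyperbolic metric on $\Int P$, of area at most $6\pi$, for which the map is $1$-Lipschitz.
The metric is complete, because the horocyclic segments cut out by a deep horospherical torus close up around each puncture.

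The $\eps$-thick part of $P$ has a bounded number of components, each of bounded diameter.
The $\eps$-thin part consists of a bounded number of annuli, whose boundary circles have bounded length.
If the core of such an annulus is non-contractible in $N$, then the annulus maps into one component of the $\eps$-thin part of $N$.
Otherwise we remove the annulus, lift each of its boundary circles to $\IH^3$ and cone it off there.
This changes the cycle by a sphere, or by a disk with boundary in $\partial' N$, so it preserves the homology class.
\end{proof}

\begin{Proposition} \label{Prop:caseB}
There is a universal constant $b \geq 3$ with the following property.
Let $S \subset M_n$ satisfy condition (B), and let $G$ be the image of $\pi_1(N)$ in $\Gamma$.
Let $\wh M \to M_n$ be the covering that Lemma \ref{Lem:covers}(b) provides for $G$ and a prime $p > b$.
Then the preimage $\cS \subset \wh M$ of $S$ is $b$-coherent.
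\end{Proposition}

\begin{proof}
The preimage $\wh N$ of $N$ is connected, because $G$ acts transitively on the sheets.
Let $\phi : \Sigma \to \wh M$ be admissible.
Non-contractible loops in different cusps of $\wh N$ are not freely homotopic.
So by Lemma \ref{Lem:pieces}(b), we can set aside three tubes such that all others are clean.
(If there are fewer than three tubes, there is nothing to prove.)
Let $\partial' \wh N$ consist of the boundaries of these three tubes and of $\partial \wh N \setminus \partial \cS$.

Let $\psi$ be a rounding of $\phi$ that is transverse to $\partial \wh N$.
It is again admissible.
Its pieces in $\wh N$ define a class in $H_2(\wh N, \partial' \wh N)$.
This class determines the intersection number of $\psi$ with every path in $\wh N$ between two of the remaining tubes.
By Lemmas \ref{Lem:pieces}(a) and \ref{Lem:support}, the class is represented by a cycle $Z$ whose support is covered by $2b_0$ balls of radius $R_0$ and $2b_0$ components of the $\eps$-thin part of $\wh N$.
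It therefore suffices to show that all but a universally bounded number of tubes can be joined to one another in the complement of $Z$.

The $2\eps$-thick part of $N$ is compact and connected, and its fundamental group surjects onto $\pi_1(N)$.
Let $U$ be the closure of the cusp of the $2\eps$-thin part that corresponds to $\partial S$, and fix $y \in \partial U$.
The components of the preimage of $U$ in $\wh N$ correspond to the tubes.
Set $\delta = \eps/10$ and choose a maximal $\delta$-separated subset of the $2\eps$-thick part that contains $y$.
Join any two of its points at distance less than $3\delta$ by a shortest geodesic.
The resulting graph $\mathcal{G}$ is connected and lies in the $\eps$-thick part, and its fundamental group surjects onto $\pi_1(N,y)$.

The $\eps$-thin part of $\wh N$ projects into that of $N$.
So each of its components misses the preimage of $\mathcal{G}$ and meets at most one component of the preimage of $U$.
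In $\IH^3$, the lifted vertices are $\delta$-separated, and $U$ lifts to disjoint horoballs.
By comparing volumes, a ball of radius $R_0$ meets only a bounded number of lifted edges and of these horoballs.
Hence there is a universal integer $b_1$ such that $Z$ meets at most $b_1$ lifted edges of $\mathcal{G}$ and at most $b_1$ components of the preimage of $U$.

A spanning tree of $\mathcal{G}$ gives generating loops at $y$, each of which passes through every edge at most twice.
By Lemma \ref{Lem:covers}(b), we obtain two loops $\ell_1, \ell_2$ at $y$ with the following properties.
Each passes through every edge at most $12$ times, and the preimages of $y$ can be identified with $\IF_p^2$ in such a way that $\ell_1$ and $\ell_2$ act by the two unit translations.
Each passage of $\ell_j$ through an edge, together with a lift of that edge, determines exactly one lift of $\ell_j$.
So at most $12 b_1$ lifts of each $\ell_j$ meet $Z$.

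Call a row of $\IF_p^2$ \emph{free} if the $p$ lifts of $\ell_1$ along it miss $Z$, and define free columns using $\ell_2$.
All but $12b_1$ rows and all but $12b_1$ columns are free.
If $p > 12 b_1$, there is at least one of each, and every free row meets every free column.
So all but $(12b_1)^2$ preimages of $y$ can be joined to one another in the complement of $Z$.
A preimage of $y$ can be joined to its tube through the cusp, unless this cusp is one of the at most $b_1$ that meet $Z$.
The Proposition follows with $b = (12b_1)^2 + b_1 + 3$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:aspherical}} \label{subsec:conclusion}

\begin{proof}
By Proposition \ref{Prop:spheres} and subsection \ref{subsec:NilSol}, we may assume that $M = M_n$ and that $S$ is incompressible.
By Lemmas \ref{Lem:innermost}(b) and \ref{Lem:dichotomy}, we may assume that $S$ satisfies (A) or (B).
By Lemma \ref{Lem:homological}, we may assume that $\gamma = 0$ in $H_1(M; \IQ)$.
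So $\gamma$ is central if $n = 2$, and $\gamma \in \IZ^2$ if $n \geq 3$.

If $n \geq 3$ and (A) holds, we can also arrange that $|q(\gamma)| \neq 1$.
To see this, note that $q(1,1) = n+2$ and $q(1,-1) = 2-n$, and that $n+2$ and $n-2$ are not both squares.
Fix $w$ such that $|q(w)|$ is not a square.
The cover given by the lattice with basis $w, Aw$ is again $M_n$, and its quadratic form is $q/q(w)$.
A lift of $S$ to this cover satisfies (A), and its core has class $k\gamma$ for some integer $k$.
If $|q(\gamma)| = 1$, then $|q(k\gamma)/q(w)| = k^2/|q(w)| \neq 1$, and we pass to this cover.

Let $b$ be the constant of Proposition \ref{Prop:caseB}.
Fix a prime $p \geq 2b+3$ as in Lemma \ref{Lem:covers}; it depends only on $n$.
Let $G$ be $\pi_1(Y)$ in case (A) and the image of $\pi_1(N)$ in case (B).
Let $\wh M \to M$ be the corresponding covering and let $\cS$ be the preimage of $S$.
By Lemma \ref{Lem:covers}(a), $\cS$ has at least $p$ components.

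The system $\cS$ is $b$-coherent.
In case (B) this is Proposition \ref{Prop:caseB}.
In case (A) the preimage of $Y$ is connected, so $\cS$ has the form required in Proposition \ref{Prop:caseA}.
If $n = 2$, the lifted cores are central.
If $n \geq 3$, they have class $p\gamma$ in the lattice $p\IZ^2$, so the value of the quadratic form is still $q(\gamma)$.

Now apply Proposition \ref{Prop:sweepout} to $\wh M$ with the lifted triangulation, the lifted metric and the lift $\wh f$ of $f$.
We obtain
\[ \fa(S) \leq \min_i \fa(S_i) \leq C \area \wh f = C p^2 \area f . \]
Only finitely many covers have been used, and the list of these does not depend on $S$.
This proves the Proposition, and hence Theorem \ref{Thm:main}(a).
\end{proof}

\subsection{The case in which $S$ is not essential} \label{subsec:inessential}

\begin{proof}[Proof of Theorem \ref{Thm:main}(b)]
We first find a knot $K \subset \Int S$ that lies in a ball of $M$ and meets every compressing domain for $S$.
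If $S$ lies in a ball, we take its core.

Otherwise $\partial S$ is compressible in the exterior.
Then $M = L \# M'$, where $L = S \cup S'$ is a union of two solid tori and the sum is taken inside $S'$.
The group $\pi_1(L)$ is generated by the class $t$ of the core $c$ of $S'$.
Let $K$ bound a small disk in $L \setminus c$, so that $\pi_1(L \setminus K) = \pi_1(L) * \langle x \rangle$, where $x$ is a meridian of $K$.
By finger moves of $c$ across $K$, we can make $c$ represent any element $w$ that maps to $t$ when $x$ is killed.
Choose $w = tx$ if $\pi_1(L)$ is finite, and $w = t^2 x t^{-1} x^{-1}$ if it is infinite.
The quotient of $\pi_1(L \setminus K)$ by the normal closure of $w$ is finite in the first case and non-abelian in the second.
After an ambient isotopy of $L$, we may assume that $c$ is back in its original position and that $K \subset \Int S$.
The knot $K$ still bounds a disk in $L$.
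We can take the connected sum away from this disk, so $K$ lies in a ball of $M$.

Suppose that a compressing domain misses $K$.
Then the Loop Theorem gives a meridian disk of $S$ that misses $K$, so $K$ lies in a ball in $S$.
Hence $\pi_1(L \setminus K)$ is the free product of a knot group and a copy of $\pi_1(L)$ that is generated by a conjugate of $w$.
By Grushko's Theorem this knot group is $\IZ$.
So killing $w$ gives $\IZ$, contrary to the choice of $w$.

Now let $U = S^1 \times D^2 \subset \Int S$ be a tubular neighborhood of $K$ that lies in a ball of $M$.
Every compressing domain meets each circle $S^1 \times \{ z \}$ of $U$, since these circles are isotopic to $K$ in $S$.
By projecting to $D^2$, we see that $\fa_g(S)$ has a positive lower bound that depends only on $g|_U$.
On the other hand, every map from a finite $2$-complex is homotopic to a piecewise smooth map $f$ that misses the ball.
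Keep $g$ fixed on $U$ and scale it down on the image of $f$.
Then $\area_g f / \fa_g(S) \to 0$.
\end{proof}

\end{document}
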